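\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[Invariant metrics without surgery]{Families of invariant metrics of positive scalar curvature on quasitoric manifolds without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wiemeler's theorem that certain quasitoric manifolds have moduli spaces of invariant positive scalar curvature metrics with non-trivial higher rational homotopy groups. The metrics are explicit, and their curvature is estimated by the Gauss equation.
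\end{abstract}

\maketitle

\section{Introduction}

Diffeomorphisms of discs are a well-known source of homotopy classes in moduli spaces of metrics of positive scalar curvature. Botvinnik, Hanke, Schick and Walsh \cite{BHSW} used them for the observer moduli space. Wiemeler \cite{W} carried their method over to torus-invariant metrics on quasitoric manifolds, where it applies to the full moduli space. The purpose of this paper is to give a simpler proof of his result.

Let \(T=(S^1)^n\). A closed smooth \(T\)-manifold \(M\) of dimension \(2n\) is \emph{quasitoric} if it is locally modelled on the standard representation \(\C^n\), up to automorphisms of \(T\), and if \(M/T\) is diffeomorphic as a manifold with corners to a simple convex polytope \(P\). Following \cite{W}, we write
\begin{itemize}
\item \(\mathcal{R}(M,T)\) for the space of invariant metrics, and \(\mathcal{R}^+(M,T)\) for the subspace of those with positive scalar curvature;
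\item \(N\) for the normalizer of \(T\) in \(\Diff(M)\), which acts on these spaces by pullback through \(\mathcal{D}(M,T)=N/T\);
\item \(\mathcal{M}(M,T)\) and \(\mathcal{M}^+(M,T)\) for the two orbit spaces;
\item \(\mathcal{P}\) for the face poset of \(P\), and \(\lambda(F)\subset T\) for the isotropy group over the relative interior of a face \(F\);
\item \(\aut(\mathcal{P},\lambda)\) for the group of pairs \((\alpha,A)\in\aut(\mathcal{P})\times\aut(T)\) such that \(\lambda(\alpha F)=A(\lambda(F))\) for all \(F\).
\end{itemize}
Spaces of metrics and of diffeomorphisms carry the \(C^\infty\)-topology, and orbit spaces the quotient topology. The result is the following.

\begin{theorem}[Theorem \ref{thm:main} and Example \ref{ex}]
\label{thm:intro}
Let \(M\) be a quasitoric manifold of dimension \(2n\), \(n\) odd, for which \(\aut(\mathcal{P},\lambda)\to\aut(\mathcal{P})\) is trivial. If \(0<k<\frac{n-5}{3}\) and \(k\equiv0\bmod4\), then some component \(\mathcal{M}^+\) of \(\mathcal{M}^+(M,T)\) has \(\pi_k(\mathcal{M}^+)\otimes\Q\neq0\). Such manifolds exist for all odd \(n\geq3\).
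\end{theorem}

This contains Theorems 1.1 and 4.2 of \cite{W}, where the range is \(0<k<\frac n6-7\). The larger range comes only from quoting the computation of Farrell and Hsiang in Igusa's stable range.

In \cite{W} the metrics are obtained from fiberwise metrics of positive scalar curvature on Hatcher's disc bundles \cite{BHSW}, by equivariant Morse theory and an equivariant Gromov--Lawson surgery theorem for families. Today this step can be replaced by the theorem of B\"ar and Hanke \cite{BH} that \(\mathcal{R}^+(M,T)\) is contractible. Their proof uses equivariant Morse theory with cancellation of critical orbits, a local flexibility lemma and the smoothing of mean-convex singularities. We use none of these results or tools, and we do not reprove contractibility.

Our idea is as follows. Take a round metric on \(\R^n\supset P\) and pull it back by a \((k-1)\)-sphere of diffeomorphisms supported in a ball inside \(P\). Then translate the ball out of \(P\). On \(P\) this contracts the sphere of metrics through metrics of constant curvature. To transfer the contraction to \(M\), we write \(M\) as a free torus quotient of a submanifold of \(\R^n\times\C^m\) which is cut out by one equation \(|z_i|^2=\rho_i(x)\) for each facet. One computation with the Gauss equation shows that adding such an equation preserves positive scalar curvature. The result is a \(k\)-sphere in \(\mathcal{M}^+(M,T)\) (Section~\ref{sec:psc}). It is detected by a principal \(\Diff(P)\)-bundle over \(\mathcal{M}(M,T)\) (Sections~\ref{sec:action} and~\ref{sec:diff}). So, unlike \cite{W}, we need neither the structure of \(\mathcal{D}(M,T)\) nor a rational model for its classifying space.

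Several ideas are borrowed. The plan of placing the Farrell--Hsiang classes inside \(P\) and detecting them with Ebin's slice theorem is that of \cite{W}. Passing to the boundary of a product with \(D^2\) and then to a quotient in the manner of B\'erard Bergery \cite{BB} comes from \cite{W16}, where that boundary receives its metric by surgery. Curvature estimates for boundaries of thin neighborhoods go back to Gromov and Lawson \cite{GL}; see also \cite{Carr}. Moving the ball out of \(P\) is an elementary instance of the compression behind Gromov's h-principle \cite{Gro}, which also appears in \cite{BH}.

Apart from textbook material we quote three results, each stated where it is used: the smooth classification of quasitoric manifolds, Ebin's slice theorem and the theorem of Farrell and Hsiang. For background on toric topology see \cite{DJ} and \cite{BP}.

\section{The action of $N$ on $\mathcal{R}(M,T)$}
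\label{sec:action}

In this section we fix a model of \(M\) and construct a principal \(\Diff(P)\)-bundle over \(\mathcal{M}(M,T)\).

Write \(P=\{x\in\R^n;\ \ell_1(x),\dots,\ell_m(x)\geq0\}\), with one affine function \(\ell_i\) for each facet \(F_i\). We may assume that the closed unit disc \(D^n\) lies in the interior of \(P\). Choose a homomorphism \((S^1)^m\to T\) which maps the \(i\)-th factor isomorphically onto \(\lambda(F_i)\). Its kernel \(K\) is a torus which acts freely on the moment-angle manifold
\[
Z=\{(x,z)\in\R^n\times\C^m;\ |z_i|^2=\ell_i(x)\text{ for all }i\},
\]
and \(Z/K\) is a quasitoric manifold with the data \((P,\lambda)\) \cite[Section 7.3]{BP}. By the smooth classification \cite[Section 5]{W13} (see also \cite{KK}), these data determine a quasitoric manifold, as defined above, up to equivariant diffeomorphism. So we take \(M=Z/K\), with orbit map \(\pi[x,z]=x\).

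The smooth structure of the orbit space is such that \(u\mapsto u\circ\pi\) is a bijection \(C^\infty(P)\to C^\infty(M)^T\). By the open mapping theorem it is an isomorphism of Fr\'echet spaces. Hence the equation \(\bar f\circ\pi=\pi\circ f\) defines a continuous homomorphism
\[
N\to\Diff(P),\qquad f\mapsto\bar f.
\]

\begin{lemma}
\label{lem:iso}
Assume that \(\aut(\mathcal{P},\lambda)\to\aut(\mathcal{P})\) is trivial. If \(f\in N\) is an isometry of some \(g\in\mathcal{R}(M,T)\), then \(\bar f=\id\).
\end{lemma}
\begin{proof}
The action of \(\bar f\) on \(\mathcal{P}\) and conjugation by \(f\) on \(T\) form an element of \(\aut(\mathcal{P},\lambda)\). So \(\bar f\) preserves every face. Let \(p\in M\) be the point over a vertex. Then \(T_pM=V_1\oplus\dots\oplus V_n\), where the planes \(V_i\) are tangent to the preimages of the edges at this vertex, and \(T\) acts on \(T_pM\) as \(\prod_i\mathrm{SO}(V_i)\). The map \(f\) fixes \(p\), and \(D_pf\) maps each \(V_i\) isometrically to itself. Therefore for each \(v\in T_pM\) there is a \(t\in T\) with \(D_pf(v)=tv\), and so \(f(\exp_pv)=t\exp_pv\). Since \(\exp_p\) is onto, \(f\) preserves every orbit.
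\end{proof}

Let \(\mathcal{E}\) be the quotient of \(\mathcal{R}(M,T)\times\Diff(P)\) by the action \((g,u)\cdot f=(f^*g,\bar f^{-1}u)\) of \(N\). Thus \([f^*g,u]=[g,\bar fu]\) in \(\mathcal{E}\).

\begin{lemma}
\label{lem:bundle}
If \(\aut(\mathcal{P},\lambda)\to\aut(\mathcal{P})\) is trivial, then \(\mathcal{E}\to\mathcal{M}(M,T)\), \([g,u]\mapsto[g]\), is a locally trivial principal \(\Diff(P)\)-bundle.
\end{lemma}
\begin{proof}
Let \(g_0\in\mathcal{R}(M,T)\) and let \(I\) be its isometry group, a compact Lie group. A torus in \(I\) which contains \(T\) fixes the finite set \(M^T\) pointwise and hence embeds in \(\mathrm{O}(2n)\). So \(T\) is a maximal torus of \(I\).

Ebin's slice theorem \cite{Ebin} (see also \cite{CK}) provides an \(I\)-invariant set \(\mathcal{S}\) of metrics, an open neighborhood \(W\) of \(g_0\) in the space of all metrics on \(M\), and a continuous map \(c:W\to\Diff(M)\) such that:
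\begin{enumerate}
\item if \(f\in\Diff(M)\) and \(f^*\mathcal{S}\cap\mathcal{S}\neq\emptyset\), then \(f\in I\);
\item \(g\in c(g)^*\mathcal{S}\) for all \(g\in W\).
\end{enumerate}
Put \(W'=W\cap\mathcal{R}(M,T)\). For \(g\in W'\) the torus \(c(g)Tc(g)^{-1}\) fixes an element of \(\mathcal{S}\), so it lies in \(I\). As maximal tori are conjugate, there is an \(a(g)\in I\) with \(a(g)c(g)\in N\), and still \(g\in(a(g)c(g))^*\mathcal{S}\).

Hence every \(g\) in the open invariant set \(U=\bigcup_{f\in N}f^*W'\) lies in \(f^*\mathcal{S}\) for some \(f\in N\). By (1), \(f\) is unique up to left multiplication by \(I\cap N\). By Lemma~\ref{lem:iso}, \(\sigma(g)=\bar f\) is therefore well defined, and
\[
\sigma(f^*g)=\sigma(g)\bar f\qquad\text{for all }g\in U,\ f\in N.
\]
We claim that \(\sigma:U\to\Diff(P)\) is continuous. It is enough to check this on \(W'\), so let \(g_j\to g\) in \(W'\). Every subsequence has a further subsequence along which \(a(g_j)\) converges to some \(a\in I\). Along it \(a(g_j)c(g_j)\to ac(g)\). The limit lies in \(N\), because \(N\) is closed, and \(g\in(ac(g))^*\mathcal{S}\). Thus \(\sigma(g_j)\to\sigma(g)\).

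Now \([g,u]\mapsto([g],\sigma(g)u)\) trivializes \(\mathcal{E}\) over \(U/N\). Its inverse \(([g],u)\mapsto[g,\sigma(g)^{-1}u]\) is continuous because \(U\to U/N\) is an open map.
\end{proof}

\begin{example}
\label{ex}
For each \(n\geq3\) an iterated blow-up of \(\C P^n\) satisfies the hypothesis of these lemmas. Start with a simplex with facets \(F_0,\dots,F_n\). Label \(F_1,\dots,F_n\) by the standard basis \(\lambda_1,\dots,\lambda_n\) of \(\Z^n\), and \(F_0\) by \(\lambda_0=-(1,\dots,1)\). For \(j=n+1,\dots,2n\) in turn, cut off the vertex \(F_{j-n}\cap\dots\cap F_{j-1}\), call the new facet \(F_j\), and label it by \(\lambda_j=\lambda_{j-n}+\dots+\lambda_{j-1}\). After each step the labels at every vertex form a basis of \(\Z^n\). So we obtain a quasitoric manifold for which \(\lambda(F_j)\) is the circle with direction \(\lambda_j\).

Two facets \(F_i\) and \(F_j\) meet if and only if \(|i-j|\leq n\). So \(F_i\) meets exactly \(n+\min\{i,2n-i\}\) other facets, and an automorphism of \(\mathcal{P}\) preserves each pair \(\{F_i,F_{2n-i}\}\). For \(i<n\) the facet \(F_0\) meets \(F_i\) but not \(F_{2n-i}\), and the opposite holds for \(F_{2n}\). Hence a non-trivial automorphism sends \(F_i\) to \(F_{2n-i}\) for all \(i\). It does not lift to \(\aut(\mathcal{P},\lambda)\), because \(\lambda(F_0)=\lambda(F_{n+1})\) but \(\lambda(F_{2n})\neq\lambda(F_{n-1})\). Indeed, \(\lambda_{n+1}=-\lambda_0\), while all entries of \(\lambda_{2n}\) are positive.
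\end{example}

\section{The homotopy groups of $\Diff(P)$}
\label{sec:diff}

In this section we find homotopy classes of infinite order in \(\Diff(P)\) which are supported in a ball.

Let \(\Diff(D^d,\partial D^d)\) be the group of diffeomorphisms of \(D^d\) which fix the boundary pointwise. The theorem of Farrell and Hsiang \cite{FH}, in the range given by Igusa's stability theorem \cite{Igusa} (see the introduction of \cite{Kup}), says that for \(0<i<\min\{\frac{d-7}{2},\frac{d-4}{3}\}\)
\begin{equation}
\label{eq:FH}
\pi_i(\Diff(D^d,\partial D^d))\otimes\Q\cong
\begin{cases}
\Q&\text{if \(d\) is odd and \(i\equiv3\bmod4\),}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let \(\mathcal{A}\) be the group of diffeomorphisms of \(\R^n\) which are the identity outside \(\frac12D^n\). By restriction it is a subgroup of \(\Diff(D^n,\partial D^n)\) and of \(\Diff(P)\). The next lemma is essentially \cite[Lemma 3.1]{W}; see \cite[Theorem 1.4]{Ebert} for a general result of this kind. We prove it directly by rounding the corners of \(P\).

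\begin{lemma}
\label{lem:diff}
Let \(n\) be odd, \(0<k<\frac{n-5}{3}\) and \(k\equiv0\bmod4\). Then there is a class in \(\pi_{k-1}(\mathcal{A})\) whose image in \(\pi_{k-1}(\Diff(P))\) has infinite order.
\end{lemma}
\begin{proof}
The assumptions force \(n>17\), so \eqref{eq:FH} applies to \((d,i)=(n,k-1)\) and to \((d,i)=(n-1,k)\). Restriction to the boundary gives an exact sequence
\[
\pi_k(\Diff(S^{n-1}))\to\pi_{k-1}(\Diff(D^n,\partial D^n))\to\pi_{k-1}(\Diff(D^n)).
\]
The first group is torsion, since \(\Diff(S^{n-1})\simeq\mathrm{O}(n)\times\Diff(D^{n-1},\partial D^{n-1})\) and \(k\) is even. The second group contains a class of infinite order. By the uniqueness of collars and conjugation with a dilation, this class comes from \(\pi_{k-1}(\mathcal{A})\). So it suffices to show that a based map \(S^{k-1}\to\mathcal{A}\) which is null-homotopic in \(\Diff(P)\) is null-homotopic in \(\Diff(D^n)\).

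Let \(\mathcal{F}\subset\Diff(P)\) be the image of a null-homotopy. It is compact and connected and contains \(\id\), so its elements preserve each facet. On the interior of \(P\) put \(\beta=-\sum_i\log\ell_i\), and let \(\xi\) be the radial vector field \(\xi(x)=x\). For \(f\in\mathcal{F}\) we have
\[
\xi(\beta\circ f)=\sum_i\frac{-\xi(\ell_i\circ f)}{\ell_i\circ f}.
\]
Along \(F_i\) the form \(d(\ell_i\circ f)\) is a positive multiple of \(d\ell_i\), so the \(i\)-th numerator is positive there. Hence the \(i\)-th summand is bounded below and tends to \(+\infty\) as \(\ell_i\circ f\to0\), uniformly in \(f\). We can therefore choose a level \(L\) such that, for all \(f\in\mathcal{F}\), we have \(\beta\circ f<L\) on \(D^n\), and \(\xi(\beta\circ f)>0\) wherever \(\beta\circ f\geq L\).

Then the ray through \(v\in S^{n-1}\) meets \(\{\beta\circ f=L\}\) exactly once and transversally, at a radius \(r_f(v)>1\). By the implicit function theorem \(r_f\in C^\infty(S^{n-1})\) depends continuously on \(f\). Let \(\eta:[0,1]\to[0,1]\) be smooth and non-decreasing, with \(\eta=0\) on \([0,\frac12]\) and \(\eta(1)=1\). Then
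\[
e_f(tv)=t\,r_f(v)^{\eta(t)}\,v
\]
defines a diffeomorphism from \(D^n\) onto \(\{\beta\circ f\leq L\}\) which is the identity on \(\frac12D^n\). We get a continuous map
\[
\mathcal{F}\to\Diff(D^n),\qquad f\mapsto e_{\id}^{-1}\circ f\circ e_f.
\]
For \(f\in\mathcal{F}\cap\mathcal{A}\) we have \(e_f=e_{\id}\), and the image of \(f\) is \(f|_{D^n}\). So this map turns the given null-homotopy into one in \(\Diff(D^n)\).
\end{proof}

\section{$\pi_k(\mathcal{M}^+)$ has elements of infinite order}
\label{sec:psc}

In this section we construct the metrics and prove the main theorem.

By a \emph{profile} we mean a function \(\chi:\R\to\R\) of the form \(\chi(t)=t\,a(t)\) with \(a\) smooth and positive. A \emph{compact family} of metrics is a continuous family parametrized by a compact space. Our sign convention is \(\Delta=\tr\Hess\).

\begin{lemma}
\label{lem:gauss}
Let \(X\) be a manifold, \(\ell:X\to\R\) a smooth function with regular value \(0\), \(C\subset\{\ell\geq0\}\) a compact set and \(\delta_0>0\). Let \((h_y)\) be a compact family of metrics on \(X\) whose scalar curvature is positive on \(C\). Then there is a profile \(\chi\), constant on \([\delta_0,\infty)\), such that for all \(y\) the metric induced by \(h_y+|dz|^2\) on the smooth hypersurface
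\[
Y=\{(x,z)\in X\times\C;\ |z|^2=\chi(\ell(x))\}
\]
has positive scalar curvature at all points with \(x\in C\).
\end{lemma}
\begin{proof}
By compactness there is a \(\delta\in(0,\delta_0)\) such that \(\delta^2|\Delta\ell|\leq|\nabla\ell|^2\) on \(C\cap\{\ell\leq\delta\}\) for all \(h_y\). Define a profile \(\psi\) by \(\psi(0)=0\), \(\psi'(t)=e^{-1/(\delta-t)}\) for \(t<\delta\), and \(\psi'(t)=0\) for \(t\geq\delta\). Put \(\rho=\psi\circ\ell\). Where \(\ell\geq\delta\) we have \(\Delta\rho=0\), and where \(\ell<\delta\) we have
\[
\Delta\rho=\psi'(\ell)\Big(\Delta\ell-\frac{|\nabla\ell|^2}{(\delta-\ell)^2}\Big).
\]
So \(\rho\geq0\) and \(\Delta\rho\leq0\) on \(C\). Moreover \(\rho\) and \(\nabla\rho\) have no common zero.

We take \(\chi=2\eps\psi\) with \(0<\eps\leq1\) small, so that \(Y\) is the regular zero set of \(\Phi=\frac12|z|^2-\eps\rho\). We compute at a point \((x,z)\in Y\) with \(x\in C\). The constants in all \(O\)-terms are independent of this point, of \(y\) and of \(\eps\). We have \(\nabla\Phi=(-\eps\nabla\rho,z)\) and
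\[
|\nabla\Phi|^2=\eps w,\qquad\text{where }w=2\rho+\eps|\nabla\rho|^2>0.
\]
The \(X\)-component \(\nu_X\) of the unit normal has squared length \(s=\eps|\nabla\rho|^2/w\leq1\). The second fundamental form of \(Y\) is \((\eps w)^{-1/2}(Q-\eps H)\), where \(Q\) and \(H\) are the restrictions of \(|dz|^2\) and \(\Hess\rho\) to the tangent space of \(Y\).

A unit vector \(e\in\C\) orthogonal to \(z\) is tangent to \(Y\). It is an eigenvector of \(Q\) with eigenvalue \(1\), and \(H(e,e)=0\). Since \(Q\) has rank at most two and trace \(2-(1-s)\), its eigenvalues are \(1,s,0,\dots,0\). It follows that \(\langle Q,H\rangle=O(s)\). Also \(\tr H=\Delta\rho-\Hess\rho(\nu_X,\nu_X)=\Delta\rho+O(s)\). The Gauss equation now gives
\begin{align*}
\scal_Y&=\scal_X-2\Ric_X(\nu_X,\nu_X)+\frac{(\tr(Q-\eps H))^2-|Q-\eps H|^2}{\eps w}\\
&=\scal_X+O(s)+\frac{2s-2\eps\Delta\rho+O(\eps s+\eps^2)}{\eps w}.
\end{align*}
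We multiply by \(w^2\) and use \(ws=\eps|\nabla\rho|^2\) and \(w=2\rho+O(\eps)\). The result is
\[
w^2\scal_Y=4\rho^2\scal_X+2|\nabla\rho|^2-4\rho\Delta\rho+O(\eps).
\]
The sum of the first two terms on the right is positive and independent of \(\eps\), so by compactness it has a positive lower bound. The term \(-4\rho\Delta\rho\) is non-negative. Hence \(\scal_Y>0\) once \(\eps\) is small enough.
\end{proof}

For profiles \(\chi_i(t)=t\,a_i(t)\), \(i=1,\dots,m\), put
\[
Z_\chi=\{(x,z)\in\R^n\times\C^m;\ |z_i|^2=\chi_i(\ell_i(x))\text{ for all }i\}.
\]
Multiplication of each \(z_i\) by \(\sqrt{a_i(\ell_i(x))}\) is an \((S^1)^m\)-equivariant diffeomorphism \(Z\to Z_\chi\) over \(P\). We use it to identify \(M\) with \(Z_\chi/K\).

\begin{lemma}
\label{lem:Z}
Let \((h_y)\) be a compact family of metrics of positive scalar curvature on \(\R^n\). Then there are profiles \(\chi_1,\dots,\chi_m\) such that each \(\chi_i\circ\ell_i\) is constant on \(D^n\), and each \(h_y+\sum_i|dz_i|^2\) induces a metric of positive scalar curvature on \(Z_\chi\).
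\end{lemma}
\begin{proof}
Let \(\delta_0=\min_i\min_{D^n}\ell_i>0\). Since \(P\) is simple, it has an open neighborhood \(Z_0\subset\R^n\) such that for each \(x\in Z_0\) the forms \(d\ell_i\) with \(\ell_i(x)=0\) are linearly independent. Let \(0\leq j<m\). Suppose that \(\chi_1,\dots,\chi_j\) have been chosen so that the induced metrics on the manifold
\[
Z_j=\{(x,z)\in Z_0\times\C^j;\ |z_i|^2=\chi_i(\ell_i(x))\text{ for }i\leq j\}
\]
have positive scalar curvature on the compact subset \(C_j\) where \(x\in P\).

Then \(0\) is a regular value of \(\ell_{j+1}\) on \(Z_j\). Indeed, let \((x,z)\in Z_j\) with \(\ell_{j+1}(x)=0\). Choose \(v\in\R^n\) with \(d\ell_{j+1}(v)=1\) and \(d\ell_i(v)=0\) for all \(i\leq j\) with \(\ell_i(x)=0\). For the remaining \(i\leq j\) we have \(z_i\neq0\), so \(v\) lifts to a tangent vector of \(Z_j\).

Lemma~\ref{lem:gauss}, applied to \((Z_j,\ell_{j+1},C_j)\), now gives \(\chi_{j+1}\), and its hypersurface is \(Z_{j+1}\). The induction ends with \(Z_m=C_m=Z_\chi\).
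\end{proof}

To pass from \(Z_\chi\) to \(M\) we use the following observation of B\'erard Bergery \cite{BB}.

\begin{lemma}
\label{lem:BB}
Let a torus act freely and isometrically on a Riemannian manifold \((X,g)\) of positive scalar curvature, with orbit space of dimension \(d\geq2\). Let \(\check g\) be the quotient metric and \(\mu\) the function which assigns to an orbit its volume. Then \(\tilde g=\mu^{2/(d-1)}\check g\) has positive scalar curvature.
\end{lemma}
\begin{proof}
Put \(u=\log\mu\). The orbits are flat and have mean curvature vector \(-\nabla u\). O'Neill's formula \cite[9.37]{Besse} and the formula for a conformal change \cite[1.159]{Besse} give
\begin{align*}
\scal_g&\leq\scal_{\check g}-2\Delta u-|\nabla u|^2\\
&\leq\scal_{\check g}-2\Delta u-\tfrac{d-2}{d-1}|\nabla u|^2=\mu^{2/(d-1)}\scal_{\tilde g},
\end{align*}
where \(\Delta\) and \(\nabla\) refer to \(\check g\).
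\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Let \(M\) be a quasitoric manifold of dimension \(2n\), \(n\) odd, for which \(\aut(\mathcal{P},\lambda)\to\aut(\mathcal{P})\) is trivial. If \(0<k<\frac{n-5}{3}\) and \(k\equiv0\bmod4\), then some component \(\mathcal{M}^+\) of \(\mathcal{M}^+(M,T)\) has \(\pi_k(\mathcal{M}^+)\otimes\Q\neq0\).
\end{theorem}
\begin{proof}
Let \(\varphi:S^{k-1}\to\mathcal{A}\), \(b\mapsto\varphi_b\), be a based map which represents the class from Lemma~\ref{lem:diff}. Let \(h=4(1+|x|^2)^{-2}|dx|^2\) be the round metric on \(\R^n\). Choose \(q\in\R^n\) with \((q+D^n)\cap P=\emptyset\), and let \(\tau_t\) be the translation by \((1-t)q\). The metrics
\[
h_{b,t}=(\tau_t\circ\varphi_b\circ\tau_t^{-1})^*h,\qquad(b,t)\in S^{k-1}\times[0,1],
\]
all have constant curvature one. We have \(h_{b,1}=\varphi_b^*h\), and \(h_{b,0}=h\) near \(P\).

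Apply Lemma~\ref{lem:Z} to this family. The induced metrics on \(Z_\chi\) are \((S^1)^m\)-invariant, and for \(t=0\) they do not depend on \(b\). So they are parametrized by \(y=tb\in D^k\). Lemma~\ref{lem:BB} turns them into a continuous family
\[
D^k\to\mathcal{R}^+(M,T),\qquad y\mapsto g_y,
\]
of metrics on \(M=Z_\chi/K\).

Let \(b\in S^{k-1}\). Since the functions \(\chi_i\circ\ell_i\) are constant on \(D^n\), the map \(\varphi_b\times\id\) restricts to an \((S^1)^m\)-equivariant diffeomorphism of \(Z_\chi\). It pulls the metric with parameter \(0\) back to the metric with parameter \(b\). Hence it descends to an element \(f_b\in N\) with
\[
g_b=f_b^*g_0\qquad\text{and}\qquad\bar f_b=\varphi_b.
\]
Therefore \(y\mapsto[g_y]\) is constant on \(S^{k-1}\) and defines a class \(\gamma\in\pi_k(\mathcal{M}^+(M,T),[g_0])\).

The map \(y\mapsto[g_y,\id]\) lifts \(y\mapsto[g_y]\) to the bundle \(\mathcal{E}\) of Lemma~\ref{lem:bundle}. On \(S^{k-1}\) this lift is \(b\mapsto[f_b^*g_0,\id]=[g_0,\varphi_b]\). So if \(\partial\) denotes the boundary homomorphism of this bundle, the composition
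\[
\pi_k(\mathcal{M}^+(M,T),[g_0])\to\pi_k(\mathcal{M}(M,T),[g_0])\xrightarrow{\ \partial\ }\pi_{k-1}(\Diff(P))
\]
sends \(\gamma\) to the class of \(\varphi\). That class has infinite order, and hence so has \(\gamma\).
\end{proof}

\begin{thebibliography}{BHSW10}

\bibitem[BH25]{BH}
C.~B\"ar and B.~Hanke, \emph{Contractibility of spaces of positive scalar curvature metrics with symmetry}, arXiv:2503.16232.

\bibitem[BB83]{BB}
L.~B\'erard Bergery, \emph{Scalar curvature and isometry group}, in: Spectra of Riemannian manifolds, Kaigai Publications, Tokyo, 1983, 9--28.

\bibitem[Bes87]{Besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[BHSW10]{BHSW}
B.~Botvinnik, B.~Hanke, T.~Schick and M.~Walsh, \emph{Homotopy groups of the moduli space of metrics of positive scalar curvature}, Geom. Topol. 14 (2010), 2047--2076.

\bibitem[BP15]{BP}
V.~M. Buchstaber and T.~E. Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

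\bibitem[Car88]{Carr}
R.~Carr, \emph{Construction of manifolds of positive scalar curvature}, Trans. Amer. Math. Soc. 307 (1988), 63--74.

\bibitem[CK19]{CK}
D.~Corro and J.-B. Korda{\ss}, \emph{Short survey on the existence of slices for the space of Riemannian metrics}, arXiv:1904.07031.

\bibitem[DJ91]{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem[Ebe23]{Ebert}
J.~Ebert, \emph{Diffeomorphisms of odd-dimensional discs, glued into a manifold}, Algebr. Geom. Topol. 23 (2023), 2329--2345.

\bibitem[Ebi70]{Ebin}
D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 11--40.

\bibitem[FH78]{FH}
F.~T. Farrell and W.~C. Hsiang, \emph{On the rational homotopy groups of the diffeomorphism groups of discs, spheres and aspherical manifolds}, Proc. Sympos. Pure Math. 32, Part 1, Amer. Math. Soc., 1978, 325--337.

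\bibitem[Gro86]{Gro}
M.~Gromov, \emph{Partial differential relations}, Springer, Berlin, 1986.

\bibitem[GL80]{GL}
M.~Gromov and H.~B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group.~I}, Ann. of Math. (2) 111 (1980), 209--230.

\bibitem[Igu88]{Igusa}
K.~Igusa, \emph{The stability theorem for smooth pseudoisotopies}, \(K\)-Theory 2 (1988), 1--355.

\bibitem[KK25]{KK}
Y.~Karshon and S.~Kuroki, \emph{Classification of locally standard torus actions}, arXiv:2507.15004.

\bibitem[Kup19]{Kup}
A.~Kupers, \emph{Some finiteness results for groups of automorphisms of manifolds}, Geom. Topol. 23 (2019), 2277--2333.

\bibitem[Wie13]{W13}
M.~Wiemeler, \emph{Exotic torus manifolds and equivariant smooth structures on quasitoric manifolds}, Math. Z. 273 (2013), 1063--1084.

\bibitem[Wie16a]{W16}
M.~Wiemeler, \emph{Circle actions and scalar curvature}, Trans. Amer. Math. Soc. 368 (2016), 2939--2966.

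\bibitem[Wie16b]{W}
M.~Wiemeler, \emph{Moduli spaces of invariant metrics of positive scalar curvature on quasitoric manifolds}, arXiv:1610.09517.

\end{thebibliography}

\end{document}
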